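# Products of Kochergin flows: the exact Kakutani invariant and rigidity of the exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Ratner's Kakutani invariant of a product of $k\ge2$ Kochergin flows with exponents $\gamma_1,\dots,\gamma_k\in(0,1)$ equals $k-1+\gamma_1+\dots+\gamma_k$. The exponents may coincide, and the base maps may be any rotations or interval exchanges of Roth type. In particular, the Cartesian square of such a flow is not loosely Bernoulli. We also prove that the Kakutani class of the product determines the number of factors and all the exponents, and that varying the relative speeds of the factors produces a continuum of Kakutani classes.

## 1. Introduction

### 1.1 Setting

Let $T$ be an interval exchange of $I=[0,1)$; rotations are included. We assume that for every $\eta>0$ there is $C$ such that, for all $\xi\in I$ and $n\ge1$,

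- **(D1)** $|T^n\xi-\xi|\ge C^{-1}n^{-1-\eta}$;
- **(D2)** $\{\xi,T\xi,\dots,T^{n-1}\xi\}$ meets every subinterval of $I$ of length $Cn^{-1+\eta}$.

These conditions hold for rotations and interval exchanges of Roth type, hence for almost every irreducible interval exchange (see §1.4).

Let $\Sigma\subset[0,1]$ be a finite set containing $0$, $1$ and the discontinuities of $T$. A *roof of exponent* $\gamma\in(0,1)$ is a function $f\in C^2(I\setminus\Sigma)$ such that
$$\inf f>0,\qquad -C\le f''(\xi)\le C\operatorname{dist}(\xi,\Sigma)^{-2-\gamma},$$
and $f''(\xi)\ge C^{-1}|\xi-\xi_0|^{-2-\gamma}$ on a one-sided neighbourhood of some $\xi_0\in\Sigma$. Additional singularities of lower order, including logarithmic ones, are allowed.

We call the special flow over $T$ under $f$ a *Kochergin flow of exponent $\gamma$*. For infinitely many $\gamma$, this class contains mixing $C^\infty$ area-preserving flows on $\mathbb T^2$ [Ko, FFK].

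A *Kakutani equivalence* from a flow $(X,\mu,\Phi)$ to a flow $(X',\mu',\Phi')$ consists of a bimeasurable bijection $\psi$ between invariant conull sets and a positive $g\in L^1(\mu)$, such that $\psi_*(g\mu)$ is a multiple of $\mu'$ and
$$\psi(\Phi_tx)=\Phi'_{\tau(x,t)}\psi x,\qquad \tau(x,t)=\int_0^tg(\Phi_sx)\,ds .$$
A flow is *standard* (zero entropy loosely Bernoulli) if it is Kakutani equivalent to an irrational linear flow on $\mathbb T^2$. A single Kochergin flow over a rotation is standard.

We recall Ratner's invariant [R2], in the form used in [W]. Let $\mathcal P$ be a finite partition. The ball $B_R(x,\varepsilon,\mathcal P)$ consists of the points $y$ for which there are sets $A,A'\subset[0,R]$ of measure $>(1-\varepsilon)R$ and an increasing absolutely continuous map $h$ of $A$ onto $A'$, with $|h'-1|<\varepsilon$, such that $\Phi_tx$ and $\Phi_{h(t)}y$ lie in the same atom for all $t\in A$. Let $N_R(\varepsilon,\mathcal P)$ be the least number of balls covering measure $>1-\varepsilon$. Then
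$$e(\Phi,\log)=\sup_{\mathcal P}\ \limsup_{\varepsilon\to0}\ \liminf_{R\to\infty}\frac{\log N_R(\varepsilon,\mathcal P)}{\log R}.$$
This is a Kakutani invariant of ergodic flows, and it vanishes for standard flows [R2].

### 1.2 Known results

Ratner proved that the Cartesian square of a horocycle flow is not standard [R1], and that its Cartesian powers are pairwise inequivalent [R2]. For general unipotent flows see [KVW, LW].

Kanigowski and Wei [KW] proved that a product of two Kochergin flows with one singularity each and *different* exponents is not standard. Their base maps are rotations whose denominators satisfy $q_{n+1}\le Cq_n\log q_n(\log n)^2$. Under the same assumptions, with $\gamma_1>\gamma_2$, Wei [W] proved
$$\frac{2+4\gamma_2+2\gamma_1\gamma_2}{(2+\gamma_2)(1+\gamma_1)}\le e(\phi^1\times\phi^2,\log)\le1+\gamma_1+\gamma_2 .$$
(The exponents in [W] have the opposite sign.) To my knowledge these are the best previous bounds. For exponents near $1$ they leave roughly the interval $[4/3,3]$.

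Wei deduced that there is a countable family of pairwise inequivalent non-smooth products, and expected the same to hold for smooth ones. For equal exponents, even non-standardness was left open; see [W, Remark 1.3] and [GK1].

### 1.3 New results

Let $k\ge2$, and let $\phi^1,\dots,\phi^k$ be Kochergin flows of exponents $\gamma_1,\dots,\gamma_k$. They need not be distinct. Put $\Phi_t=\phi^1_t\times\dots\times\phi^k_t$. All the products considered in [KW, W] are of this form.

**Theorem A.** $\ e(\Phi,\log)=k-1+\gamma_1+\dots+\gamma_k$.

In particular, no such product is standard, and every number in $(1,\infty)$ is a value of the invariant. Ratner's invariant sees only a sum, but the Kakutani class remembers each term.

**Theorem B.** *If $\Phi$ is Kakutani equivalent to a product of $k'\ge2$ Kochergin flows of exponents $\gamma'_1,\dots,\gamma'_{k'}$, then $k=k'$ and $(\gamma'_i)$ is a permutation of $(\gamma_i)$.*

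The exponents are not a complete invariant. For $\lambda=(1,\lambda_2,\dots,\lambda_k)$ with all $\lambda_i>0$, put $\Phi^\lambda_t=\phi^1_t\times\phi^2_{\lambda_2t}\times\dots\times\phi^k_{\lambda_kt}$.

**Theorem C.** *Each Kakutani class contains $\Phi^\lambda$ for at most countably many $\lambda$.*

Thus, for one smooth Kochergin flow $\phi$ on $\mathbb T^2$, the smooth flows $\phi_t\times\phi_{\lambda t}$ on $\mathbb T^4$ fall into a continuum of Kakutani classes. For other large families of inequivalent smooth systems, obtained by special constructions, see [B, GK2].

**Method.** Sorting the times of a matching by the distance between the matched points goes back to Ratner [R1] and is used in [KW, KVW, W]. Our upper bound follows the idea of [W]. Lemma 7 is an analogue of the main lemma of [LW].

The main new ingredient is Lemma 3. Birkhoff sums of $f'$ and $f''$ of length $n$ have sizes about $n^{1+\gamma}$ and $n^{2+\gamma}$. A small horizontal perturbation can therefore change the shear at a long time while leaving the shear at a much shorter time almost unchanged. This makes the shears of different factors quantitatively linearly independent, whatever the exponents are. The proofs do not use ergodicity.

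### 1.4 Roth type implies (D1) and (D2)

For rotations this is classical. For exchanges of $d$ intervals, condition (a) of [MMY] suffices, and it has full measure by [MMY, Theorem B].

By [Ki], condition (a) implies that all continuity intervals of $T^n$ have length at least $C^{-1}n^{-1-\eta}$. By [KM, §3], $|T^n\xi-\xi|$ is at least the length of the shortest continuity interval of $T^{2n}$. This gives (D1).

Let $N_m$ be the sum of the heights of the towers at step $m$ of the induction in [MMY]. By [MMY, §§1.2.4, 1.3.1], these towers have widths $N_m^{-1+o(1)}$, we have $N_{m+1}=N_m^{1+o(1)}$, and each tower of step $m+2d$ runs through all towers of step $m$. So every orbit segment of length $2N_{m+2d}$ visits every floor of step $m$. This gives (D2).

## 2. Birkhoff sums

All estimates are asserted for sufficiently large values of the scale parameter. An event is *likely at scale $L$* if its complement has measure at most $CL^{-\beta}$, where $C,\beta>0$ depend only on the flows and on the exponents fixed in the statement. In particular, they do not depend on any times that occur. Finite intersections of likely events are likely, and $L$ may be replaced by a fixed positive power of $L$.

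We write $|\cdot|$ both for Lebesgue measure and for the sup norm.

### 2.1 One flow

Put $p=1+\gamma$. The flow acts on
$$X=\{(\xi,v):\xi\in I\setminus\Sigma,\ 0\le v<f(\xi)\},$$
with normalized Lebesgue measure. We ignore the null set of points whose base orbit meets $\Sigma$. With $S_nf=\sum_{0\le j<n}f\circ T^j$, we have
$$\phi_t(\xi,v)=(T^n\xi,\ v+t-S_nf(\xi)),$$
where $n=n(x,t)$ is the integer for which the right side lies in $X$. Define the *shear*
$$a(x,t)=S_{n(x,t)}f'(\xi),\qquad x=(\xi,v).$$
Fix $M\ge1$ such that $n(x,t)+1\le ML$ whenever $L\ge1$ and $0\le t\le2L$.

Integration gives $|f'|\le C\operatorname{dist}(\cdot,\Sigma)^{-p}$ and $f\le C\operatorname{dist}(\cdot,\Sigma)^{-\gamma}$. Hence $f\in L^q$ for some $q>1$. By Hölder's inequality, it is likely that $\xi$ avoids any given set of Lebesgue measure $O(L^{-\eta})$. It is also likely that $v\le L^\eta$.

Call $x$ *$(L,\eta)$-regular* if $\operatorname{dist}(T^j\xi,\Sigma)\ge2L^{-1-\eta}$ for all $|j|\le ML$. This is likely for each fixed $\eta>0$.

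**Lemma 1.** *Fix $\eta\in(0,1/4)$. If $x$ is $(L,\eta)$-regular and $|\delta|\le L^{-1-\eta}$, then $T^j(\xi+\delta)=T^j\xi+\delta$ for $0\le j\le ML$, and*
$$\sum_{|j|\le ML}|f'(T^j\xi+\delta)|\le L^{p+2\eta},\qquad \sum_{|j|\le ML}|f''(T^j\xi+\delta)|\le L^{p+1+3\eta}.$$
*Moreover, for large $n$ we have $S_nf''\ge n^{p+1-3\eta}$ wherever $S_nf''$ is defined.*

*Proof.* Adding $\delta$ to $T^j\xi$ does not cross $\Sigma$ and at most halves the distance to $\Sigma$. By (D1), the points $T^j\xi$ with $|j|\le ML$ are $C^{-1}L^{-1-\eta}$-separated. So $\sum_j\operatorname{dist}(T^j\xi,\Sigma)^{-q}=O(L^{q(1+\eta)})$ for each $q>1$. Take $q=p<2$ and $q=p+1<3$.

By (D2), an orbit segment of length $n$ comes within $Cn^{-1+\eta}$ of $\xi_0$ on the prescribed side. Thus $S_nf''\ge C^{-1}n^{(1-\eta)(p+1)}-Cn$. ∎

Under the hypotheses of the lemma, put $\Delta_n=S_nf(\xi+\delta)-S_nf(\xi)$. For $0\le n\le ML$ we get
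$$|\Delta_n|\le|\delta|L^{p+2\eta},\qquad|\Delta_n-\delta S_nf'(\xi)|\le\delta^2L^{p+1+3\eta}.\tag{1}$$
If $y=x+(\delta,\omega)\in X$ and $0\le t\le L$, then
$$\phi_{t'}y=\phi_tx+\big(\delta,\ \omega+t'-t-\Delta_{n(x,t)}\big)\tag{2}$$
for every $t'$ for which the right side lies in $X$.

**Lemma 2.** *Fix $\eta>0$. The following is likely for $x$ at scale $t$. For every $y=x+(\delta,\omega)\in X$ with $|\delta|\le t^{-1-\eta}$ and $|\omega|\le1$,*
$$a(y,t)-a(x,t)=\delta B+E,\qquad\text{where }\ t^{p+1-\eta}\le B\le t^{p+1+\eta},\quad|E|\le t^{2\gamma}.$$

*Proof.* Let $\eta_1=\min(\eta,1-\gamma)/10$. Require that $x$ be $(t,\eta_1)$-regular, that $\phi_tx$ be $(t^\gamma,\eta_1)$-regular, and that $n:=n(x,t)\ge2t^{1-\eta_1}$. The second condition is likely because the measure is invariant. The third is likely by Markov's inequality, since $n(x,t)<N$ implies $S_Nf(\xi)>t$.

Let $n'=n(y,t)$. By (1), $|\Delta_j|\le t^{\gamma-\eta+2\eta_1}$ for $0\le j\le Mt$. Hence
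$$|n-n'|\le1+\frac{1+t^{\gamma-\eta+2\eta_1}}{\inf f}\le t^\gamma,$$
and in particular $n'\ge t^{1-\eta_1}$. For some $\xi^*$ between $\xi$ and $\xi+\delta$,
$$a(y,t)-a(x,t)=\delta\,S_{n'}f''(\xi^*)+\big(S_{n'}f'(\xi)-S_nf'(\xi)\big).$$
Lemma 1 gives the bounds on $B=S_{n'}f''(\xi^*)$. Applied to $\phi_tx$ at scale $t^\gamma$, it bounds the last bracket by $t^{\gamma(p+2\eta_1)}\le t^{2\gamma}$. ∎

### 2.2 The product

From now on, $X\subset\mathbb R^{2k}$ is the product space and $\mu$ is normalized Lebesgue measure on it. A point $x$ has components $x_i=(\xi_i,v_i)$. We call the $\xi_i$ *horizontal* coordinates and the $v_i$ *heights*. A point is regular if all its components are. Put
$$p_i=1+\gamma_i,\qquad P=\sum_{i=1}^kp_i,\qquad c_0=\tfrac14\min_i\min(\gamma_i,1-\gamma_i).$$
Let $a_i(x,t)$ be the shear of $x_i$. We also put $a_0(x,t)=t$ and $p_0=1$.

Write $\delta_i(x,y)=\xi_i(y)-\xi_i(x)$. Let $K$ be a compact subset of the interior of $X$. Suppose that $x$ is $(L,\eta)$-regular, that $|\delta_i(x,y)|\le L^{-p_i-3\eta}$ for all $i$, and that $|x-y|+L^{-\eta}<\operatorname{dist}(K,\mathbb R^{2k}\setminus X)$. Then (1) and (2) give
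$$|\Phi_tx-\Phi_ty|\le|x-y|+L^{-\eta}\quad\text{whenever }0\le t\le L\text{ and }\Phi_tx\in K.\tag{3}$$

**Lemma 3 (independence of shears).** *Fix $b,\theta\in(0,c_0]$ and $m\ge1$. Let $L\le t_1<\dots<t_m\le L^{1+c_0}$ satisfy $t_{j+1}\ge L^bt_j$. The following events are likely at scale $L$.*

*(a) $L^{-\theta}t_j^{p_i}\le|a_i(x,t_j)|\le L^\theta t_j^{p_i}$ for all $i,j$.*

*(b) Let $J$ be a set of $m$ indices, where either $\iota=1$ and $J\subset\{0,\dots,k\}$, or $\iota=-1$ and $J\subset\{1,\dots,k\}$. Then*
$$\big|\det\big(a_i(x,t_j)^\iota\big)_{i\in J,\,j\le m}\big|\ge L^{-\theta}\,\Pi,\qquad\Pi=\max_\pi\prod_{i\in J}t_{\pi(i)}^{\iota p_i},$$
*where $\pi$ runs over the bijections $J\to\{1,\dots,m\}$.*

*Proof.* Fix $i\ge1$. Call two points *neighbours* if they differ only in the coordinate $\xi_i$, by an amount $\delta$ with
$$L^{-\theta/2}\le t_m|\delta|\le L^{-\theta/4}.$$
A measurable set $N$ containing no pair of neighbours has likely complement. Indeed, on a line in the direction $\xi_i$, the part of $N$ in an interval of length $L^{-\theta/4}/t_m$ has diameter at most $L^{-\theta/2}/t_m$. So $N$ meets each such line in measure at most $2L^{-\theta/4}$. The part of $N$ with $v_i\le L^{\theta/8}$ therefore has measure $O(L^{-\theta/8})$, and $v_i\le L^{\theta/8}$ is likely.

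Let $\eta>0$ be small compared with $b$ and $\theta$. Suppose that $x_i$ satisfies Lemma 2, with this $\eta$, at all the times $t_j$. Let $y$ be a neighbour of $x$. We have $t_j|\delta|\ge L^{-3c_0/2}$, whereas $t_j^{2\gamma_i}\le t_j^{p_i}L^{-4c_0}$. So the term $E$ is negligible, and
$$|a_i(y,t_j)-a_i(x,t_j)|=|\delta|\,t_j^{p_i+1}L^{O(\eta)}.\tag{4}$$
Here $L^{O(\eta)}$ denotes a factor between $L^{-C\eta}$ and $L^{C\eta}$.

(a) We may take $m=1$ and $i\ge1$. The upper bound follows from Lemma 1. Let $N$ be the set of points that satisfy Lemma 2 as above but have $|a_i(x,t_1)|<L^{-\theta}t_1^{p_i}$. For neighbours, the difference (4) is at least $L^{-\theta/2-O(\eta)}t_1^{p_i}>2L^{-\theta}t_1^{p_i}$. So $N$ contains no neighbours, which proves (a).

(b) We use induction on $m$. The case $m=1$ is (a). For $m\ge2$, list $J$ as $i_1,\dots,i_m$ with $\iota p_{i_1}\le\dots\le\iota p_{i_m}$. By the rearrangement inequality, $\Pi=\prod_jt_j^{\iota p_{i_j}}$. Put $i=i_m$, and note that $i\ne0$. Expand the determinant along row $i$:
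$$D(x)=\sum_{j=1}^mC_j\,a_i(x,t_j)^\iota.$$
The cofactors $C_j$ do not depend on $x_i$.

Work in the likely set on which Lemma 2, part (a) and the inductive hypothesis for $C_m$ all hold with exponent $\eta$. On this set,
$$|C_j|\,t_j^{\iota p_i}\le L^{O(\eta)}\Pi\quad\text{for all }j,\qquad|C_m|\,t_m^{\iota p_i}\ge L^{-\eta}\Pi.$$
Let $x,y$ be neighbours in this set. By (4) and (a), for either sign $\iota$,
$$|a_i(y,t_j)^\iota-a_i(x,t_j)^\iota|=|\delta|\,t_j^{\iota p_i+1}L^{O(\eta)}.$$
Since $t_m\ge L^bt_{m-1}$, for small $\eta$ we obtain
$$|D(y)-D(x)|\ge|\delta|\,\Pi\,\big(t_mL^{-C\eta}-t_{m-1}L^{C\eta}\big)>2L^{-\theta}\Pi.$$
So the subset on which $|D|<L^{-\theta}\Pi$ contains no neighbours. ∎

## 3. Matchings

Put
$$\rho(x,y)=\max_{1\le i\le k}|\delta_i(x,y)|^{1/p_i}.$$
Call $x,y$ *$r$-close* if $\rho(x,y)\le1/r$ and their corresponding heights differ by at most $1$.

We compare an orbit of $\Phi$ with an orbit of $\Phi^\lambda$. Put $\sigma=\max_i|\lambda_i-1|$ and $\rho_\lambda=\max(\rho,\sigma)$, and assume $\sigma\le1/2$. The sets and constants in this section do not depend on $\lambda$. Theorems A and B use only the case $\sigma=0$.

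**Lemma 4.** *The following is likely for $x$ at scale $r$. Suppose that $y\in X$, that $0\le t,t'\le r^{1+c_0}$, and that both pairs $(x,y)$ and $(\Phi_tx,\Phi^\lambda_{t'}y)$ are $r$-close. Then the two pairs have the same horizontal displacements $\delta_i$, and*
$$|\lambda_it'-t-\delta_ia_i(x,t)|\le3\qquad(1\le i\le k).$$

*Proof.* Let $L=r^{1+c_0}$, and let $x$ be $(L,\eta)$-regular for a small fixed $\eta$. Fix $i$, and put $n=n(x_i,t)$ and $n'=n(y_i,\lambda_it')$. Since $c_0<\gamma_i$, Lemma 1 applies to $\delta_i=\delta_i(x,y)$.

The horizontal coordinate of $\phi^i_{\lambda_it'}y_i$ is thus $T_i^{n'}\xi_i+\delta_i$. Hence $|T_i^{n'}\xi_i-T_i^n\xi_i|\le2r^{-p_i}$. As $|n-n'|\le ML$, condition (D1) forces $n=n'$. This proves the first claim.

Comparing heights gives $|\lambda_it'-t-\Delta_n|\le2$. By (1),
$$|\Delta_n-\delta_ia_i(x,t)|\le r^{-2p_i+(1+c_0)(p_i+1+3\eta)}\le r^{-\gamma_i+3c_0+6\eta}\le1.\qquad∎$$

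**Lemma 5 (each scale is sparse).** *Fix $c\in(0,c_0]$. There are $\beta>0$ and, for large $r$, sets $G_r$ with $\mu(G_r)\ge1-r^{-\beta}$, on which Lemma 4 holds, with the following property.*

*Let $x,y\in X$, let $A\subset\mathbb R$ be measurable, and let $h:A\to\mathbb R$ be nondecreasing. Suppose that $A$ and $h(A)$ have diameter at most $r^{1+c}$. Suppose that, for all $t\in A$, we have $\Phi_tx\in G_r$ and the pair $(\Phi_tx,\Phi^\lambda_{h(t)}y)$ is $r$-close with $\rho_\lambda>1/(2r)$. Then $|A|\le r^{1+c-\beta}$.*

*Proof.* Put $\ell_j=r^{1+jc/3}$ for $j=1,2,3$. Call a triple $(t_1,t_2,t_3)\in\prod_j[0,\ell_j]$ *admissible for $z$* if:

- $t_j\ge r^{-c/6}\ell_j$ for each $j$;
- $z$ satisfies Lemma 3 at these times, with $L=r$, $b=c/6$, $\theta=c/36$, $\iota=1$ and all the sets $J=\{0,1,i\}$, $2\le i\le k$.

Let $G_r$ consist of the points that satisfy Lemma 4 and for which the proportion of inadmissible triples is at most $r^{-4\beta}$. By Lemma 3, Fubini's theorem and Markov's inequality, $\mu(G_r)\ge1-r^{-\beta}$ if $\beta$ is small enough.

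Suppose that $|A|>r^{-\beta}\ell_3$. For each $j$, consider the points $t\in A$ with
$$|A\cap[t,t+\ell_j]|\le r^{-\beta}\ell_j/7.$$
In any interval of length $\ell_j$ these points have measure at most $r^{-\beta}\ell_j/7$, as one sees by taking $t$ near their infimum. So their total measure is at most $2r^{-\beta}\ell_3/7$. Hence some $t_0\in A$ violates the displayed inequality for all three values of $j$.

Since $(r^{-\beta}/7)^3>r^{-4\beta}$, there is a triple admissible for $z=\Phi_{t_0}x$ with $t_0+t_j\in A$ for all $j$. Let $\delta_i$ be the displacements of the pair at time $t_0$. Apply Lemma 4 with $t=t_j$ and $t'=h(t_0+t_j)-h(t_0)$. Eliminating $t'$ between the coordinates $1$ and $i\ge2$ gives
$$\big|(\lambda_i-1)\,a_0(z,t_j)+\lambda_i\delta_1\,a_1(z,t_j)-\delta_i\,a_i(z,t_j)\big|\le9\qquad(j=1,2,3).$$

The determinant of this system has modulus at least $r^{-\theta}\Pi$. The cofactor of $a_l(z,t_j)$ has modulus at most $2r^{2\theta}\Pi\,t_j^{-p_l}$. Since $t_j\ge r^{1+c/6}$, Cramer's rule gives
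$$\lambda_i-1=O(r^{-1-c/12}),\qquad\delta_1=O(r^{-p_1-c/12}),\qquad\delta_i=O(r^{-p_i-c/12}).$$
This holds for every $i\ge2$. So $\rho_\lambda=o(1/r)$ at time $t_0$, a contradiction. ∎

A *dyadic* number means a power of $2$. For large dyadic $r_0$, let $G(r_0)$ be the intersection of the $G_r$ over all dyadic $r\ge r_0$. These sets increase with $r_0$, and their measures tend to $1$.

**Proposition 6.** *Fix $c\in(0,c_0]$. There is $C_1$ such that the following holds for every large dyadic $r_0$, whenever $\sigma\le1/r_0$.*

*Let $x,y\in X$, let $A\subset[0,R]$ be measurable, and let $h:A\to[0,R]$ be nondecreasing. Suppose that, for all $t\in A$, we have $\Phi_tx\in G(r_0)$ and the pair $(\Phi_tx,\Phi^\lambda_{h(t)}y)$ is $r_0$-close. Then*
$$\Big|\Big\{t\in A:\ \rho_\lambda(\Phi_tx,\Phi^\lambda_{h(t)}y)>R^{-1/(1+c)}\Big\}\Big|\le C_1r_0^{-\beta}R.$$

*Proof.* For dyadic $r\ge r_0$, let $A_r$ be the set of $t\in A$ at which $1/(2r)<\rho_\lambda\le1/r$. The set in the statement is covered by those $A_r$ with $r^{1+c}\le R$.

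For such $r$, split $A_r$ into at most $3R/r^{1+c}$ pieces, on each of which $t+h(t)$ varies by at most $r^{1+c}$. Since $h$ is nondecreasing, Lemma 5 applies to each piece. Thus $|A_r|\le3r^{-\beta}R$. Now sum over $r$. ∎

## 4. Proof of Theorem A

We must show that $e(\Phi,\log)=P-1$.

**Lower bound.** Fix $c\in(0,c_0]$. Choose $H$ and a dyadic $r_0$ such that $C_1r_0^{-\beta}<1/10$ and the set
$$G=G(r_0)\cap\{\max_i v_i\le H\}$$
has measure $>0.99$. Let $\mathcal P$ be a finite partition that has $\{\max_i v_i>H\}$ as one atom, and such that any two points in any other atom are $r_0$-close.

Let $D$ be the set of points whose orbit spends time at most $R/10$ outside $G$ during $[0,R]$. By Markov's inequality, $\mu(D)\ge0.9$.

Let $\varepsilon<1/10$, let $x\in X$ be arbitrary, and put
$$U=\big\{z\in G:\ \rho(z,\Phi_tx)\le R^{-1/(1+c)}\text{ for some }t\in[0,R]\big\}.$$
The horizontal position of $\Phi_tx$ takes only $O(R)$ values for $t\in[0,R]$. So $\mu(U)=O(R^{1-P/(1+c)})$, uniformly in $x$.

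Let $y\in D\cap B_R(x,\varepsilon,\mathcal P)$. Invert the matching, and restrict it to the times $s$ with $\Phi_sy\in G$. These times have measure at least $0.8R$. Proposition 6, with the roles of $x$ and $y$ exchanged, shows that $\Phi_sy\in U$ for a set of $s\in[0,R]$ of measure at least $R/2$.

By Markov's inequality and the invariance of $\mu$, the points $y$ with this last property have measure at most $2\mu(U)$. A family of balls covering measure $>1-\varepsilon$ covers a subset of $D$ of measure at least $0.8$. Hence
$$N_R(\varepsilon,\mathcal P)\ge C^{-1}R^{P/(1+c)-1}.$$
Letting $c\to0$ gives $e(\Phi,\log)\ge P-1$.

**Upper bound.** Fix a finite partition $\mathcal P$, a number $\varepsilon\in(0,1)$ and a small $\eta>0$. In each atom choose a compact subset of the interior of $X$, so that the union $K$ of these sets has measure $>1-\varepsilon^2/100$. Choose $d\in(0,1)$ such that these compact sets are at distance $>2d$ from each other and from $\mathbb R^{2k}\setminus X$.

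Let $D$ be the set of $(R,\eta)$-regular points of $K$ whose orbit spends time at most $\varepsilon R/4$ outside $K$ during $[0,R]$. For large $R$, $\mu(D)>1-\varepsilon/4$. Take a grid whose cells have side $R^{-p_i-3\eta}$ in $\xi_i$ and side $d$ in $v_i$. The number of cells meeting $K$ is $N=O(R^{P+3k\eta})$.

Say that $x$ *hits* a cell $Q$ if $z=\Phi_ux\in Q\cap D$ for some $u\in[0,\varepsilon R/4]$. In this case $Q\cap D\subset B_R(x,\varepsilon,\mathcal P)$. Indeed, let $y\in Q\cap D$ and $t\in[0,R]$. By (3), $\Phi_tz$ and $\Phi_ty$ lie in the same atom whenever both lie in $K$. So $h(t)=t-u$ is a matching on a set of measure at least $(1-3\varepsilon/4)R$.

By (D1), all visits of an orbit to a given cell during $[0,R]$ have the same value of $n(x_1,t)$. So they last for a total time at most $d<1$. By invariance of $\mu$, a $\mu$-random point therefore hits $Q$ with probability at least $\mu(Q\cap D)\,\varepsilon R/4$.

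Discard the cells with $\mu(Q\cap D)<\varepsilon/(4N)$. This loses measure at most $\varepsilon/4$ from $D$. Choose $\lceil16\varepsilon^{-2}\log(4/\varepsilon)\,N/R\rceil$ independent random centres. Each remaining cell is missed by all of them with probability at most $\varepsilon/4$. So for some choice of centres, the balls cover measure at least $1-3\varepsilon/4$.

Thus $N_R(\varepsilon,\mathcal P)=O(R^{P-1+3k\eta})$. Letting $\eta\to0$ completes the proof. ∎

## 5. Proof of Theorem B

Let $(\psi,g)$ be a Kakutani equivalence from $\Phi$ to the second product. Objects attached to the second product carry primes. Replace $c_0$ by $\min(c_0,c_0')$.

We first show that $\psi$ almost preserves $\rho$. We then show that it preserves a second family of boxes, which have a different shape. The volumes of the intersections of boxes of the two kinds determine the exponents.

### 5.1 A Hölder estimate

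**Lemma 7.** *Let $0<c<c_0$ and $\varepsilon>0$. There are $H\ge1$, $\varepsilon_1>0$ and a compact set $K$ in the interior of $X$, with $\mu(K)>1-\varepsilon$, such that:*

*(a) $\psi|_K$ is continuous, $g\ge1/H$ on $K$, and $\tau(x,s)\le Hs$ for all $x\in K$ and $s\ge0$;*

*(b) if $x,y\in K$ and $|x-y|<\varepsilon_1$, then $\rho'(\psi x,\psi y)\le\rho(x,y)^{1-3c}$.*

*Proof.* We use Proposition 6 for $\Phi'$, with this $c$ and $\sigma=0$. By Lusin's theorem there are $r_1$, $H$ and a compact set $K_0\subset\psi^{-1}G'(r_1)$ in the interior of $X$, such that $\mu(K_0)>1-\varepsilon/10$, $\psi|_{K_0}$ is continuous, and $g\ge1/H$ on $K_0$.

Increase $H$ if necessary. By the maximal ergodic inequality and the Borel–Cantelli lemma, there are $L_0$ and a compact $K\subset K_0$ of measure $>1-\varepsilon$ such that every $x\in K$ satisfies:

- $|\{t\in[0,s]:\Phi_tx\in K_0\}|\ge3s/4$ and $\tau(x,s)\le Hs$ for all $s\ge0$;
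- $x$ is $(L,c/3)$-regular for all dyadic $L\ge L_0$.

Fix a dyadic $r_0\ge r_1$ with $C_1r_0^{-\beta}<1/(2H^2)$.

Suppose that $x,y$ violate (b). Choose dyadic numbers $r$ and $s$ with
$$\frac1{2r}<\rho'(\psi x,\psi y)\le\frac1r,\qquad(2r)^{1+c}\le s<2(2r)^{1+c}.$$
If $\varepsilon_1$ is small, uniform continuity makes $r$ as large as we wish and makes $\psi x,\psi y$ $r$-close. We then have $\rho(x,y)<r^{-1/(1-3c)}\le s^{-1-c}$.

The set $E=\{t\in[0,s]:\Phi_tx,\Phi_ty\in K_0\}$ has measure at least $s/2$. By (3), $|\Phi_tx-\Phi_ty|\le\varepsilon_1+s^{-c/3}$ for $t\in E$. So, for small $\varepsilon_1$, the points $\psi\Phi_tx$ and $\psi\Phi_ty$ are $r_0$-close for all $t\in E$.

Apply Proposition 6 to $\psi x,\psi y$ with
$$R=Hs,\qquad A=\tau(x,E),\qquad h(\tau(x,t))=\tau(y,t).$$
Since $|A|\ge s/(2H)=R/(2H^2)$, there is $t\in E$ with
$$\rho'(\psi\Phi_tx,\psi\Phi_ty)\le R^{-1/(1+c)}\le1/(2r).$$
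But $\psi x\in G'_r$ and $R\le r^{1+c_0}$. So Lemma 4 shows that this pair has the same horizontal displacements as $(\psi x,\psi y)$. This contradicts the choice of $r$. ∎

### 5.2 Comparison of volumes

Fix $\theta=c_0/10$ and $\varepsilon=1/(10(k+1)^2)$. Let $c>0$ be small compared with $\theta$, and take $K$ and $H$ from Lemma 7. We will let $L\to\infty$ and then $c\to0$. The constants in $O(c)$ depend only on $k$ and $k'$. Put
$$p_*=\min_{1\le i\le k}p_i,\qquad p'_*=\min_{1\le i\le k'}p'_i,\qquad\kappa=p'_*/p_*,\qquad r=L^{1-\theta/p_*-3c}.$$
For small $c$ and large $L$, we have $3HL^{1+kc}\le r^{1+c_0}$.

**Step 1: choice of times.** Put $L_j=L^{1+jc}$ for $1\le j\le k$. We claim that there are $t_j\in[L_j,2L_j]$ such that
$$L^{p'_i-c}\le\big|a'_i(\psi x,\tau(x,t_j))\big|\le L^{p'_i+(2k+2)c}\qquad(1\le i\le k')\tag{5}$$
for all $x\in K\cap\Phi_{-t_j}K$ outside a set of measure $o(1)$.

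For $x'\in X'$, let $N(x')$ be the set of $s\in[0,2HL_j]$ at which some $|a'_i(x',s)|$ violates these bounds. By Lemma 3(a), the bounded function $|N(x')|/L_j$ tends to $0$ in $L^1(\mu')$. Hence it also tends to $0$ in $L^1(\psi_*\mu)$. For $x\in K$, Lemma 7(a) gives
$$\big|\{t\in[L_j,2L_j]:\ \Phi_tx\in K,\ \tau(x,t)\in N(\psi x)\}\big|\le H\,|N(\psi x)|.$$
Fubini's theorem proves the claim.

Let $W$ be the set of $x\in K$ such that:

- $\Phi_{t_j}x\in K$ and (5) hold for all $j$;
- $\psi x$ satisfies Lemma 4 at scale $r$;
- $x$ is $(t_k,c)$-regular and satisfies Lemmas 2 and 3 at the times $t_1,\dots,t_k$, with error exponent $c$ (in Lemma 3, take $b=c/2$ and $\iota=-1$).

Then $\mu(W)\ge1-(k+1)\varepsilon-o(1)$.

**Step 2: directions of equal shear.** Take a grid whose cells have side $L^{2\theta-p_i}$ in $\xi_i$ and side $L^{-c}$ in $v_i$. For large $L$, each cell $Q$ meeting $W$ lies in $X$. Choose $x_Q\in Q\cap W$, and define the horizontal vectors
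$$V_j=V_j(Q)=\big(1/a_i(x_Q,t_j)\big)_{1\le i\le k}.$$
By Lemma 3,
$$L^{-p_i-O(c)}\le|V_{j,i}|\le L^{-p_i},\qquad|\det(V_1,\dots,V_k)|\ge L^{-P-O(c)}.\tag{6}$$
By Lemma 2, every $x\in Q$ satisfies
$$|V_{j,i}\,a_i(x,t_j)-1|\le L^{2\theta-\gamma_i+O(c)}+L^{\gamma_i-1+O(c)}=o(L^{-\theta}).$$

Let $x\in Q\cap W$ and $0\le u\le L^\theta$. For the displacement $uV_j$, the quadratic error in (1) is at most $L^{2\theta-\gamma_i+O(c)}=o(1)$. So $\Delta_{n(x_i,t_j)}=u+o(1)$ in every factor. By (2),
$$\Phi_{t_j+u}(x+uV_j)=\Phi_{t_j}x+uV_j+(\text{a change of heights of size }o(1)).\tag{7}$$

**Step 3: a random chain.** Choose independently $x$ with law $\mu$, numbers $u_1,\dots,u_k$ uniformly in $[0,L^\theta]$, and $\zeta$ uniformly in the box
$$\mathcal B=\prod_{i=1}^k\big([0,L^{-p_i}]\times[0,L^{-2c}]\big).$$
If $x\in W$, let $Q$ be its cell and put
$$x^m=x+\sum_{j\le m}u_jV_j(Q),\qquad z^m=x^m+\zeta\qquad(0\le m\le k).$$
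Call the outcome *successful* if $x\in W$, all the $x^m$ and $z^m$ lie in $Q\cap W$, and $\Phi_{t_j+u_j}x^j\in K$ for $1\le j\le k$.

The displacements are negligible compared with the sides of a cell, so leaving $Q$ has probability $o(1)$. For fixed $(u,\zeta)$, the maps $x\mapsto x^m$ and $x\mapsto z^m$ are translations on each cell. So the probability that one of these points stays in its cell and falls in a given set is at most the measure of that set. Failure therefore has probability at most $3(k+1)^2\varepsilon+o(1)<1/2$.

Fix $x\in W$ and a compact set of parameters $(u,\zeta)$, of probability at least $1/3$, all of which are successful for $x$. Let $Z_m\subset K$ be the set of the resulting points $z^m$. We claim that
$$|Z_m|\ge L^{m\theta-P-O(c)}\qquad\text{for }m=0,1,k.\tag{8}$$
It suffices to bound the density of $z^m$, for this fixed $x$, by $L^{P-m\theta+O(c)}$.

- For $m=0$, the density is at most $1/|\mathcal B|=L^{P+2kc}$.
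- For $m=1$, the condition $z-x-u_1V_1\in\mathcal B$ confines $u_1$ to an interval of length $L^{O(c)}$, by (6). This gains a factor $L^{-\theta+O(c)}$.
- For $m=k$, given $\zeta$, the horizontal part has density at most $L^{-k\theta}/|\det(V_1,\dots,V_k)|$. The heights depend only on $\zeta$ and have density at most $L^{2kc}$.

**Step 4: the image of the chain.** Consider a successful outcome and $1\le j\le k$. By (6) and (7), both pairs
$$(x^{j-1},x^j),\qquad(\Phi_{t_j}x^{j-1},\Phi_{t_j+u_j}x^j)$$
consist of points of $K$ at distance $o(1)$, with $\rho\le L^{-1+\theta/p_*}$. By Lemma 7, their images under $\psi$ are $r$-close. The times $\tau(x^{j-1},t_j)$ and $\tau(x^j,t_j+u_j)$ are at most $3HL_k\le r^{1+c_0}$. So Lemma 4 gives a number $u'$ such that
$$|\delta'_ib_i-u'|\le3\qquad(1\le i\le k'),$$
where $\delta'_i=\delta'_i(\psi x^{j-1},\psi x^j)$ and $b_i=a'_i(\psi x^{j-1},\tau(x^{j-1},t_j))$.

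Take an index $i$ with $p'_i=p'_*$. Then (5) gives $|u'|\le3+r^{-p'_*}L^{p'_*+O(c)}$. Using (5) again for every $i$, we conclude that
$$|u'|\le L^{\kappa\theta+O(c)},\qquad|\delta'_i-u'/b_i|\le L^{-p'_i+O(c)},\qquad|\delta'_i|\le L^{\kappa\theta-p'_i+O(c)}.\tag{9}$$
Also $\rho(x^m,z^m)\le1/L$, so Lemma 7 gives
$$|\delta'_i(\psi x^m,\psi z^m)|\le L^{-p'_i+O(c)}.\tag{10}$$

**Step 5: volumes.** Recall that $g\ge1/H$ on $K$ and that $\psi K$ is bounded. So, for compact $Z\subset K$, the measure $|Z|$ is at most a constant times the measure of the horizontal projection of $\psi Z$. This constant does not depend on $L$. We use this three times.

*Case $m=0$.* By (8) and (10), $L^{-P-O(c)}\le L^{-P'+O(c)}$. Hence $P\ge P'$. Kakutani equivalence is symmetric, so $P=P'$.

*Case $m=1$.* For $j=1$, the numbers $b_i$ depend only on the fixed point $x$. Round $u'$ to an integer in (9) and use (10). This covers the horizontal projection of $\psi Z_1$ by $L^{\kappa\theta+O(c)}$ boxes with sides $L^{-p'_i+O(c)}$. By (8),
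$$\theta-P\le\kappa\theta-P'+O(c).$$
Hence $\kappa\ge1$. By symmetry, $\kappa=1$.

*Case $m=k$.* For $s\in[0,1]$, put
$$F(s)=\sum_{i=1}^k\min(1,sp_i),\qquad\widetilde F(s)=\sum_{i=1}^{k'}\min(1,sp'_i).$$
The horizontal projection of $Z_k$ lies in a box with sides $O(L^{\theta-p_i})$. Cover this box by a grid of closed boxes with sides $L^{\theta\min(1,sp_i)-p_i}$. By (8), the part $Z$ of $Z_k$ above one of them satisfies
$$|Z|\ge L^{\theta F(s)-P-O(c)}.$$

The set $Z$ has diameter $o(1)$ and $\rho$-diameter at most $L^{s\theta-1}$. By Lemma 7, the $i$-th horizontal coordinate varies on $\psi Z$ by at most $L^{s\theta p'_i-p'_i+O(c)}$. By (9) and (10) with $\kappa=1$, it also varies by at most $L^{\theta-p'_i+O(c)}$. Hence
$$|Z|\le L^{\theta\widetilde F(s)-P'+O(c)}.$$

It follows that $F\le\widetilde F$ on $[0,1]$. By symmetry, $F=\widetilde F$. For each $p\in(1,2)$, the slope of $F$ drops at $s=1/p$ by $p\cdot\#\{i:p_i=p\}$. So $F$ determines the $p_i$ with their multiplicities. This proves Theorem B. ∎

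## 6. Proof of Theorem C

Suppose that uncountably many of the flows $\Phi^\lambda$ are Kakutani equivalent to one of them, which we denote by $(Y,\nu,\Psi)$. Choose equivalences $(\psi_\lambda,g_\lambda)$ from $\Psi$ to these $\Phi^\lambda$.

The triples $(\lambda,\psi_\lambda,g_\lambda)$ form an uncountable subset of the separable metric space $\mathbb R^k\times L^0(Y;\mathbb R^{2k})\times L^1(Y)$. This subset has a non-isolated point $(\lambda^*,\psi,g)$. So there are triples $(\lambda^n,\psi_n,g_n)$ in the family with
$$\lambda^n\ne\lambda^*,\qquad\lambda^n\to\lambda^*,\qquad\psi_n\to\psi\text{ in measure},\qquad g_n\to g\text{ in }L^1.$$
After a linear change of the height, $\phi^i_{\lambda^*_it}$ is the Kochergin flow with roof $f_i/\lambda^*_i$. We may therefore assume that $\lambda^*=(1,\dots,1)$.

Use Proposition 6 with $c=c_0$. Choose $H$ and a dyadic $r_1$ such that $\|g\|_1\le H/10$, $\|g_n\|_1\le H/10$ for all $n$, and the set
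$$Y_1=\{y:\ g(y)\ge1/H,\ \psi y\in G(r_1)\}$$
has measure $>0.95$. Choose a dyadic $r_0\ge r_1$ with $C_1r_0^{-\beta}<1/(2H^2)$. Then fix $n$ so large that $\sigma=\max_i|\lambda^n_i-1|$ is at most $1/r_0$ and the set
$$Y_0=\{y\in Y_1:\ \psi y\text{ and }\psi_ny\text{ are }r_0\text{-close}\}$$
has measure $>0.9$. Note that $\sigma>0$.

Let $s>0$. By Markov's inequality there is $y\in Y$ such that $\tau(y,s)\le Hs$, $\tau_n(y,s)\le Hs$, and the set $E=\{t\in[0,s]:\Psi_ty\in Y_0\}$ has measure at least $s/2$. Apply Proposition 6 to the points $\psi y$ and $\psi_ny$, with
$$\lambda=\lambda^n,\qquad R=Hs,\qquad A=\tau(y,E),\qquad h(\tau(y,t))=\tau_n(y,t).$$
Since $|A|\ge R/(2H^2)$, at some time in $A$ we have $\rho_\lambda\le R^{-1/(1+c)}$. Hence $\sigma\le(Hs)^{-1/(1+c)}$. As $s$ is arbitrary, this contradicts $\sigma>0$. ∎
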